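\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\LP}{\mathrm{LP}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\title{Approximating monotone submodular $k$-partition\\ under terminal and matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone submodular $k$-partition asks to split the ground set of a non-negative monotone submodular function $f$ into $k$ non-empty parts of least total value. Chandrasekaran and Wang \cite{CW23} gave a $4/3$-approximation, and this constant is optimal in the oracle model. The same factor was later obtained when two prescribed terminals must be separated and when $k$ prescribed terminals must be separated. For the common generalization in which the parts must separate a basis of a given matroid, the best known factor was $2-2/k$. We prove the following by rounding a configuration linear program.
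\begin{enumerate}
\item There is a $4/3$-approximation when an \emph{arbitrary} set of terminals must be separated. The constant is optimal.
\item There is a $3/2$-approximation under an arbitrary matroid constraint.
\item For some matroids, the integrality gap of the linear program is strictly larger than $4/3$. Hence no analysis against this relaxation extends the first result to all matroids.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $V$ be a set of $n$ elements. A function $f:2^V\to\R_{\ge0}$ is \emph{submodular} if $f(A)+f(B)\ge f(A\cap B)+f(A\cup B)$ for all $A,B\subseteq V$, and \emph{monotone} if $f(A)\le f(B)$ whenever $A\subseteq B$. In this paper $f$ has both properties and is accessed through an evaluation oracle. The \emph{cost} of a partition $V_1,\dots,V_k$ of $V$ into non-empty parts is $\sum_i f(V_i)$, and $k$ is part of the input. We consider three increasingly general problems.

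\vspace{2mm}
\noindent\textbf{Unconstrained $k$-partition.}
Here every partition into $k$ parts is feasible. Chandrasekaran and Wang \cite{CW23} proved that the principal partition sequence algorithm of \cite{NRP96} has approximation factor $4/3-4/(9n+3)$. Santiago \cite{San21} proved that, for every constant $\epsilon>0$, a factor of $4/3-\epsilon$ cannot be achieved with polynomially many queries.

\vspace{2mm}
\noindent\textbf{Terminal-separating $k$-partition.}
Here we are also given a set $F\subseteq V$ of at most $k$ \emph{terminals}, and no part may contain two of them. Besides the unconstrained problem, two cases were known to admit a $4/3$-approximation. Bi, Chandrasekaran, and Joshi \cite{BCJ24} handled $|F|=k$, the multiway partition problem, by threshold rounding. B\'erczi, Chandrasekaran, Kir\'aly, and Szabo \cite{BCKS25b} handled $|F|=2$ by developing a two-terminal version of the principal partition sequence.

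\vspace{2mm}
\noindent\textbf{Matroid-constrained partition.}
Here we are given a rank-$k$ matroid $\mcm$ on $V$ by an independence oracle. A $k$-partition is feasible if some basis has exactly one element in each part. The terminal-separating problem is the case where the bases are the $k$-sets containing $F$. Another special case is the Steiner problem, in which every part must meet a given set. B\'erczi, Chandrasekaran, Kir\'aly, and Szabo \cite{BCKS25a} introduced this model and showed that greedy splitting \cite{ZNI05} gives a $(2-2/k)$-approximation. To our knowledge, this was also the best factor for terminal-separating $k$-partition with a general terminal set.

\subsection{Our Results}\label{sec:results}
We work with one linear programming relaxation for all three problems. Both of our algorithms can be made deterministic and run in polynomial time.
\begin{enumerate}
\item Terminal-separating $k$-partition admits a $4/3$-approximation for every terminal set (Theorem~\ref{thm:terminals}). This contains the $4/3$-approximations of \cite{CW23,BCJ24,BCKS25b} as special cases, apart from the lower-order term in \cite{CW23}.
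\item Matroid-constrained partition admits a $3/2$-approximation (Theorem~\ref{thm:matroid}). This improves on $2-2/k$ for every $k\ge5$.
\item The integrality gap of the relaxation is exactly $4/3$ under terminal constraints, but it exceeds $4/3$ under general matroid constraints (Theorem~\ref{thm:gap}).
\end{enumerate}
Table~\ref{tab:results} compares these factors with earlier ones. We do not determine the optimal factor for general matroids. The third result is a limitation of the relaxation and is not an oracle lower bound.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Constraint & Earlier factor & This paper\\ \hline
None & $4/3-4/(9n+3)$ \cite{CW23} & $4/3$\\
Two terminals & $4/3$ \cite{BCKS25b} & $4/3$\\
$k$ terminals & $4/3$ \cite{BCJ24} & $4/3$\\ \hline
Any set of terminals & $2-2/k$ \cite{BCKS25a} & $\mathbf{4/3}$ (Theorem~\ref{thm:terminals})\\
Any matroid & $2-2/k$ \cite{BCKS25a} & $\mathbf{3/2}$ (Theorem~\ref{thm:matroid})\\ \hline
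\end{tabular}
\caption{Approximation factors for monotone submodular partitioning. The oracle lower bound of $4/3-\epsilon$ \cite{San21} applies to every row except the third.}
\label{tab:results}
\end{table}

\noindent\textbf{Organization.} Section~\ref{sec:lp} introduces the relaxation and two tools shared by our algorithms. Section~\ref{sec:analysis} describes and analyzes the algorithms. Section~\ref{sec:gap} constructs the integrality gap instance.

\subsection{Related work}
For $|F|=k$, our relaxation is equivalent to the Lov\'asz extension relaxation of Chekuri and Ene \cite{CE11}, which was studied further in \cite{EVW13}. Bi, Chandrasekaran, and Joshi \cite{BCJ24} round it with a single threshold from $[1/4,1]$. We borrow their idea of letting the remaining quarter pay for the unassigned elements. Our algorithm needs to cover partially assigned elements more often than a single threshold does, so it uses partly independent thresholds.

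For $F=\emptyset$, the laminar family that we obtain by uncrossing plays the role of Narayanan's principal partition sequence \cite{Na91}. Repairing a solution by splitting off cheap singletons appears in \cite{San21}, and under a matroid constraint in \cite{BCKS25a}. Lemma~\ref{lem:assemble} refines this step. The Steiner variant was introduced for graph cuts by Chekuri, Guha, and Naor \cite{CGN06}. For recent exact algorithms, see \cite{LSX26} for $k=5$ and \cite{HKOSS26} for multiway partition with a small optimum value.

\section{Configuration LP based approach}\label{sec:lp}
We assume $f(\emptyset)=0$. Subtracting $f(\emptyset)$ from $f$ lowers the cost of every $k$-partition by the same amount, so this loses no generality. In particular, $f$ is subadditive. The values of $f$ are rational, and running times are polynomial in $n$ and their encoding length. We write $f(v)$ for $f(\{v\})$ and $r_+$ for $\max\{r,0\}$. Two sets are \emph{nested} if one contains the other.

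The Lov\'asz extension of $f$ is $\hat f(x):=\int_0^\infty f(\{v:x(v)>s\})\,ds$ for $x\in\R^V_{\ge0}$. It is positively homogeneous and convex \cite{Lov83}, and hence subadditive. Two further facts follow from the definition. First, if $x=\sum_S z_S\mathbf 1_S$ with $z\ge0$ supported on a chain, then $\hat f(x)=\sum_S z_Sf(S)$. Second, for every $\kappa\ge0$ and with coordinatewise operations,
\begin{equation}\label{eq:split}
\hat f(x)=\hat f(\min\{x,\kappa\})+\hat f((x-\kappa)_+).
\end{equation}

Let $P(\mcm)$ be the convex hull of the indicator vectors of the bases of $\mcm$. The relaxation has a variable $z_{S,t}\ge0$ for each $t\in S\subseteq V$, indicating that $S$ is a part whose basis element is $t$. With $z_S:=\sum_t z_{S,t}$ and $y_t:=\sum_S z_{S,t}$, it is
\begin{equation}\label{eq:lp}
\LP:=\min\Big\{\sum_S z_Sf(S)\ :\ \sum_{S\ni v}z_S=1\ \ \forall v\in V,\quad y\in P(\mcm)\Big\}.
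\end{equation}
Every feasible partition costs at least $\LP$. The \emph{support} of $z$ is $\mcs:=\{S:z_S>0\}$, and $t$ is a \emph{root} of $S$ if $z_{S,t}>0$. Our first tool is an uncrossed optimum solution.

\begin{lemma}\label{lem:lp}
In polynomial time, we can find an optimum solution $z$ of \eqref{eq:lp} with polynomial-size support and a vector $\lambda\in\R^V$ such that the following hold.
\begin{enumerate}[(i)]
\item Among all optimum solutions, $z$ maximizes $\sum_S z_S|S|^2$.
\item If $t$ is a root of $S$, then $\lambda_t=\max_{u\in S}\lambda_u$.
\item If $S,S'\in\mcs$ share an element $v$ with $\lambda_v=\max_{u\in S}\lambda_u$, then $S$ and $S'$ are nested.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $y$ as a convex combination with one variable per basis. This gives a program in non-negative variables with $2n+1$ equations and coefficients in $\{0,\pm1\}$. The objective values at its vertices have polynomial encoding length, and $0\le\sum_S z_S|S|^2\le n^2$ on the feasible region. We can therefore choose $\epsilon>0$ of polynomial encoding length such that every optimum solution for the function $f_\epsilon(S):=f(S)-\epsilon|S|^2$ is optimum for $f$ and satisfies (i).

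The dual program for $f_\epsilon$ maximizes $w(V)+\nu$ subject to $w(S)+\lambda_t\le f_\epsilon(S)$ for all $t\in S\subseteq V$ and $\nu\le\lambda(B)$ for all bases $B$. These constraints can be separated by submodular minimization and the greedy algorithm. The ellipsoid method thus finds a dual optimum, together with a primal optimum of polynomial-size support \cite{GLS88}.

Let $g(S):=f_\epsilon(S)-w(S)$. Dual feasibility gives $g(S)\ge\max_{u\in S}\lambda_u$ for every non-empty $S$. Complementary slackness gives $g(S)=\lambda_t$ for every root $t$ of $S$. This proves (ii). In the setting of (iii), it follows that $g(S\cap S')\ge\lambda_v=g(S)$ and $g(S\cup S')\ge g(S')$. On the other hand, submodularity of $f$ gives
\[
g(S)+g(S')-g(S\cap S')-g(S\cup S')\ge2\epsilon\,|S\setminus S'|\,|S'\setminus S|.
\]
Hence $S$ and $S'$ are nested.
\end{proof}

Our second tool turns a cover of $V$ into a feasible partition. Given sets $C_1,\dots,C_r$ and a vector $y\in P(\mcm)$, a \emph{hosting} of $y$ is a family of numbers $\mu_{i,t}\ge0$ such that
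\[
\mu_{i,t}=0\ \text{ if }t\notin C_i,\qquad \sum_t\mu_{i,t}\le1\ \ \forall i,\qquad \sum_i\mu_{i,t}\le y_t\ \ \forall t.
\]
We say that $C_i$ hosts the weight $\mu_{i,t}$ of $t$. Only the weight that is not hosted has to be paid for separately.

\begin{lemma}\label{lem:assemble}
Given sets $C_1,\dots,C_r$ whose union is $V$, we can find in polynomial time a feasible partition whose cost is at most
\[
\sum_{i=1}^r f(C_i)+\sum_{t\in V}\Big(y_t-\sum_{i=1}^r\mu_{i,t}\Big)f(t)
\]
for every $y\in P(\mcm)$ and every hosting $\mu$ of $y$.
\end{lemma}
\begin{proof}
Consider the pairs $(i,t)$ with $t\in C_i$, at cost $0$, and the pairs $(0,t)$ with $t\in V$, at cost $f(t)$. We define two matroids on these pairs. In the first, a set is independent if it uses each first coordinate $i\ge1$ at most once. In the second, a set is independent if its second coordinates are distinct and independent in $\mcm$.

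Extend $\mu$ by $\mu_{0,t}:=y_t-\sum_{i\ge1}\mu_{i,t}$. The extended vector lies in the independent set polytopes of both matroids, and its coordinates sum to $k$. By Edmonds' theorem \cite{Edm70}, it is a convex combination of common independent sets, all of which must have size $k$. Weighted matroid intersection therefore finds a common independent set $I$ of size $k$ and cost at most $\sum_t\mu_{0,t}f(t)$.

The second coordinates of $I$ form a basis $B$. For $(i,t)\in I$, let $D_t:=C_i$ if $i\ge1$ and $D_t:=\{t\}$ if $i=0$. Add all unused sets $C_i$ to one of the sets $D_t$. Then remove $B-t$ from each $D_t$, and keep each element of $V\setminus B$ in just one set. The result is a feasible partition, and the cost bound follows from subadditivity and monotonicity.
\end{proof}

\section{Approximation factor analysis}\label{sec:analysis}
Throughout this section, $z$, $\mcs$, and $\lambda$ are as in Lemma~\ref{lem:lp}. Each algorithm builds a random cover of $V$ and applies Lemma~\ref{lem:assemble} to it. We treat terminal constraints in Section~\ref{sec:terminals} and general matroids in Section~\ref{sec:matroid}.

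\subsection{Terminal constraints}\label{sec:terminals}
\begin{theorem}\label{thm:terminals}
For terminal-separating monotone submodular $k$-partition with any terminal set, a feasible partition of cost at most $\frac43\LP$ can be found in deterministic polynomial time.
\end{theorem}

We first describe the support of $z$. In this problem,
\[
P(\mcm)=\{y\in[0,1]^V:\ y(V)=k,\ y_t=1\ \forall t\in F\}.
\]
Since $y_t=1$ for a terminal $t$, every set of $\mcs$ that contains $t$ has $t$ as its only root. These sets contain no other terminal, and they form a chain by Lemma~\ref{lem:lp}(ii) and (iii). Let $x_t:=\sum_{S\ni t}z_S\mathbf 1_S$. Call a set of $\mcs$ \emph{free} if it contains no terminal. Then
\begin{equation}\label{eq:lp-terminals}
\LP=\sum_{t\in F}\hat f(x_t)+\sum_{S\text{ free}}z_Sf(S).
\end{equation}

\begin{claim}\label{claim:free}
A free set $S$ is nested with every set $S'\in\mcs$ that it meets.
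\end{claim}
\begin{proof}
Suppose not. Let $r$ and $r'$ be roots of $S$ and $S'$, and let $v\in S\cap S'$. Move a small weight from $(S,r)$ and $(S',r')$ to $(S\cap S',v)$ and $(S\cup S',r')$. This preserves the covering equations, which imply $y\le1$. It also preserves $y(V)$ and $y_t$ for $t\in F$, because $r,v\notin F$. The new solution is feasible, costs no more, and has a larger value of $\sum_Sz_S|S|^2$. This contradicts Lemma~\ref{lem:lp}(i).
\end{proof}

Thus the free sets form a laminar family. We call its maximal members \emph{blocks}. By Claim~\ref{claim:free}, each $x_t$ is constant on each block. Let $m(v):=\sum_{t\in F}x_t(v)$. Then $m=1$ outside the blocks, and $1-m$ takes a constant value $h_W>0$ on each block $W$.

To a free set $S$ we assign the interval $[d_S,d_S+z_S)$, where $d_S$ is the total weight of the free sets that strictly contain $S$. For each $v\in W$, the intervals of the free sets containing $v$ tile $[0,h_W)$. Hence, for each $\delta\in[0,h_W)$, the free subsets of $W$ whose interval contains $\delta$ form a partition $\mcp_W(\delta)$ of $W$.

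The algorithm uses the following two functions, defined for $h\in[0,1]$, $s\in[0,3]$, and $\eta\in(0,3)$:
\[
\psi(h):=\begin{cases}\dfrac{h}{3(1-h)}&\text{if }h\le\frac12,\\[3mm]\dfrac{4h-1}{3}&\text{if }h\ge\frac12,\end{cases}
\qquad\qquad
\pi(s,\eta):=\begin{cases}1&\text{if }\eta\le\min\{s,s^2\},\\ s/(1+s)&\text{if }s^2<\eta\le1,\\0&\text{otherwise.}\end{cases}
\]
We have $\psi(0)=0$ and $0\le\psi'\le4/3$. Since $(2h-1)^2\ge0$, we also have
\begin{equation}\label{eq:psi}
\psi(h)\ge\frac{4h-1}{3}\qquad\text{and}\qquad(1-h)\psi(h)\le\frac h3 .
\end{equation}
The function $\pi$ is non-decreasing in $s$ and satisfies $\int_0^3\pi(s,\eta)\,d\eta=s$.

\begin{algorithm}[ht]
\caption{Rounding under terminal constraints}\label{alg:terminals}
\begin{algorithmic}
\STATE For each $t\in F$, let $\alpha_t:=\min\{4x_t,1\}$ and $s_t:=(4x_t-1)_+$.
\STATE Draw $\eta\in(0,3)$, $\omega_t\in[0,1)$ for each $t\in F$, and $\delta_W\in[0,\frac34\psi(h_W))$ for each block $W$, uniformly and independently.
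\STATE Let $U:=\{v:\sum_{t\in F}\alpha_t(v)\ge3-\eta\}$, and let $C_t:=\{v:\omega_t<\pi(s_t(v),\eta)\}$ for each $t\in F$.
\STATE For each block $W$ that is disjoint from $U\cup\bigcup_tC_t$, \emph{choose} all the sets of $\mcp_W(\delta_W)$.
\STATE Apply Lemma~\ref{lem:assemble} to $U$, the sets $C_t$, and the chosen sets.
\end{algorithmic}
\end{algorithm}

The partitions in Algorithm~\ref{alg:terminals} are defined because $\frac34\psi(h_W)\le h_W$. The analysis rests on the following estimate.

\begin{lemma}\label{lem:coverage}
Every element $v$ satisfies $\Pr[v\notin U\cup\bigcup_tC_t]\le\psi(1-m(v))$.
\end{lemma}
\begin{proof}
Let $m:=m(v)$, $e:=3-\sum_t\alpha_t(v)$, and $\sigma:=\sum_ts_t(v)$, so that $4m=3-e+\sigma$. If $e\le0$, then $v\in U$ always. Otherwise, three times the probability in question equals
\[
I:=\int_0^e\prod_{t\in F}\big(1-\pi(s_t(v),\eta)\big)\,d\eta .
\]
Observe that $s_t(v)>0$ implies $\alpha_t(v)=1$.

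Suppose $e>1$. Then at most one $s_t(v)$ is positive, and so $I=(e-\sigma)_+=(3-4m)_+\le3\psi(1-m)$ by \eqref{eq:psi}.

Suppose $0<e\le1$. Then $m\ge1/2$, and at most two of the values $s_t(v)$ are positive. Padding with zeros if needed, write the two largest as $s+d$ and $s-d$, where $s=\sigma/2$ and $d\ge0$. If $(s+d)^2\ge e$, then $I=0$. Otherwise,
\[
I=\frac{e-(s+d)^2}{(1+s+d)(1+s-d)}\le\frac{e-s^2-d^2}{(1+s)^2-d^2}\le\frac{e-s^2}{(1+s)^2},
\]
where the last step uses $e-s^2\le(1+s)^2$. The identity
\[
(1+e-2s)(1+s)^2-(e-s^2)(3-e+2s)=(1-e)^2
\]
now gives $I\le\frac{1+e-2s}{3-e+2s}=\frac{1-m}{m}=3\psi(1-m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminals}]
By Lemma~\ref{lem:coverage}, the set $U\cup\bigcup_tC_t$ contains every element outside the blocks with probability one. Each block is either contained in this set or disjoint from it. So the algorithm produces a cover of $V$.

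Order $V\setminus F$ by non-increasing value of $f(v)$. For $a\in V\setminus F$, let $\mcc_a$ be the chain of free sets whose first element is $a$, and let $h_a$ be its total weight. At most one set of $\mcc_a$ is chosen. The free sets have total weight $k-|F|$, so the vector that equals $1$ on $F$ and $h_a$ at each $a\notin F$ lies in $P(\mcm)$.

We host this vector as follows. The set $C_t$ contains $t$ because $s_t(t)=3$, and it hosts the unit weight of $t$. A chosen set of $\mcc_a$ hosts the weight $h_a$ of $a$. By Lemma~\ref{lem:assemble}, the output costs at most
\[
\Phi:=f(U)+\sum_{t\in F}f(C_t)+\sum_{a\notin F}\Phi_a,\qquad\text{where}\quad
\Phi_a:=\begin{cases}f(S)&\text{if $S\in\mcc_a$ is chosen},\\ h_af(a)&\text{if no set of $\mcc_a$ is chosen}.\end{cases}
\]

Subadditivity of $\hat f$ gives $\E f(U)\le\frac13\hat f(\sum_t\alpha_t)\le\frac13\sum_t\hat f(\alpha_t)$. The set $C_t$ ranges over a chain and contains each $v$ with probability $s_t(v)/3$, so $\E f(C_t)=\frac13\hat f(s_t)$. By \eqref{eq:split},
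\begin{equation}\label{eq:stage1}
\E\Big[f(U)+\sum_{t\in F}f(C_t)\Big]\le\frac43\sum_{t\in F}\hat f(x_t).
\end{equation}

Next, fix $a$ with $h_a>0$, and let $W$ be its block. Sets are chosen in $W$ with probability at most $\psi(h_W)$, and this event is independent of $\delta_W$. Hence each $S\in\mcc_a$ is chosen with probability at most $\frac43z_S$. The members of $\mcc_a$ are the innermost free sets containing $a$, so their intervals tile $[h_W-h_a,h_W)$. Since $\psi'\le4/3$, the probability that one of them is chosen is at most
\[
\Big(\psi(h_W)-\frac43(h_W-h_a)\Big)_+\le\psi(h_a).
\]
Using $f(S)\ge f(a)$ for $S\in\mcc_a$ and then \eqref{eq:psi}, we obtain
\[
\E\Phi_a\le h_af(a)+\psi(h_a)(1-h_a)f(a)+\frac43\sum_{S\in\mcc_a}z_S\big(f(S)-f(a)\big)\le\frac43\sum_{S\in\mcc_a}z_Sf(S).
\]
Together with \eqref{eq:lp-terminals} and \eqref{eq:stage1}, this gives $\E\Phi\le\frac43\LP$.

To derandomize, fix $\eta$, then the $\omega_t$, and then the $\delta_W$ by the method of conditional expectations. At each step, only polynomially many intervals of values need to be distinguished. Once $\eta$ is fixed, the probability that a block is left uncovered is an explicit product, so all the conditional expectations of $\Phi$ can be computed in polynomial time.
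\end{proof}

\begin{remark}
The constant $4/3$ is optimal in the oracle model for every fixed number $j$ of terminals. Indeed, take an unconstrained instance, add $j$ new terminals that do not affect $f$, and increase $k$ by $j$. Merging parts never increases the cost, so the two instances are equivalent and the lower bound of \cite{San21} applies.

The constant is also tight against the relaxation. For the function $f(X)=\min\{|X|,n/2\}$ from \cite{San21}, with $k=n/2+1$ and $F=\emptyset$, every feasible partition costs $n$. Putting weight $(k-1)/(n-1)$ on each singleton and the remaining weight on $V$ shows that $\LP\le(3/4+o(1))n$.
\end{remark}

\subsection{Matroid constraints}\label{sec:matroid}
\begin{theorem}\label{thm:matroid}
For monotone submodular matroid-constrained partition, a feasible partition of cost at most $\frac32\LP$ can be found in deterministic polynomial time.
\end{theorem}

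For a general matroid we cannot move roots as in Claim~\ref{claim:free}, but a weaker structure remains. Order $V$ by non-increasing $\lambda_v$, breaking ties by non-increasing $f(v)$, and denote this order by $\prec$. The \emph{anchor} of a set in $\mcs$ is its first element. By Lemma~\ref{lem:lp}(iii), the sets with a given anchor $a$ form a chain $\mcc_a$. Let $T_a$ be its largest member, let $x_a:=\sum_{S\in\mcc_a}z_S\mathbf 1_S$, and let $h_a:=x_a(a)$. A set with a later anchor does not contain $a$. Therefore,
\begin{equation}\label{eq:chains}
\sum_ax_a=\mathbf 1_V,\qquad\sum_a\hat f(x_a)=\LP,\qquad\sum_{b\prec a}x_b(a)=1-h_a .
\end{equation}

\begin{claim}\label{claim:ancestors}
Let $b\prec a$ be anchors. If $S\in\mcc_b$ contains an element $v\in T_a$ with $\lambda_v=\lambda_a$, then $T_a\subseteq S$. Consequently, $x_b(v)\ge x_b(a)$ for all $v\in T_a$, with equality if $\lambda_v=\lambda_a$.
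\end{claim}
\begin{proof}
The sets $T_a$ and $S$ are nested by Lemma~\ref{lem:lp}(iii), and $b\in S\setminus T_a$.
\end{proof}

Algorithm~\ref{alg:matroid} splits each vector $\frac32x_a$ into a piece $\alpha_a$, which pays for a common set $U$, and a piece $\beta_a$, which pays for a set $C_a$. It uses a single random number $\tau\in[0,1)$. An element $v$ will be covered by $U$ if $\tau\ge1-u(v)$, and otherwise by some $C_a$ provided that $\tau<c(v)$.

\begin{algorithm}[ht]
\caption{Rounding under a matroid constraint}\label{alg:matroid}
\begin{algorithmic}
\STATE Set $u(v):=0$ and $c(v):=0$ for all $v\in V$.
\FOR{each anchor $a$, in the order $\prec$}
\STATE Let $u_a:=u(a)$, \ $c_a:=c(a)$, \ $q_a:=(1-u_a-c_a)_+$, \ and $\kappa_a:=h_a/2-(1-h_a)q_a$.
\STATE Let $\alpha_a:=\min\{\frac32x_a,\kappa_a\}$ and $\beta_a:=\frac32x_a-\alpha_a$.
\STATE For each $v\in T_a$, set $u(v):=u(v)+\alpha_a(v)$ and $c(v):=\max\{c(v),\,c_a+\beta_a(v)\}$.
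\ENDFOR
\STATE Draw $\tau\in[0,1)$ uniformly, and let $U:=\{v:u(v)\ge1-\tau\}$.
\STATE Call an anchor $a$ \emph{open} if $c_a\le\tau<1-u_a$, and \emph{active} if $c_a\le\tau<1-u_a-\kappa_a$.
\STATE For each active anchor $a$, let $C_a:=\{v:\beta_a(v)>\tau-c_a\}$.
\STATE Apply Lemma~\ref{lem:assemble} to $U$ and the sets $C_a$.
\end{algorithmic}
\end{algorithm}

The update made by an anchor $b$ at an element $v$ is monotone in $x_b(v)$ as long as $\kappa_b\ge0$, which we verify inductively below. So Claim~\ref{claim:ancestors} shows that, just before $a$ is processed,
\begin{equation}\label{eq:dominate}
u(v)\ge u_a\ \text{ and }\ c(v)\ge c_a\quad\text{for all }v\in T_a,\text{ with equalities if }\lambda_v=\lambda_a .
\end{equation}
The pieces $\alpha_a$ add up in $u$, whereas the pieces $\beta_a$ may overlap in $c$. The next lemma shows that the overlap is affordable.

\begin{lemma}\label{lem:loss}
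Every anchor $a$ satisfies $\kappa_a\ge0$ and $q_a\le\frac32h_a$. At the end of the loop, $u(v)+c(v)\ge1$ for all $v\in V$.
\end{lemma}
\begin{proof}
Fix an element $v$ and a moment between two iterations. With sums taken over the anchors processed so far, define
\[
m:=\sum_bx_b(v),\qquad q:=1-u(v)-c(v),\qquad L:=\sum_b\beta_b(v)-c(v).
\]
Since $\frac32m=u(v)+\sum_b\beta_b(v)$, we have
\begin{equation}\label{eq:balance}
\tfrac32(1-m)=q+\tfrac12-L .
\end{equation}
We prove by induction over the iterations that, for every $v$,
\begin{equation}\label{eq:invariant}
q>0\quad\Longrightarrow\quad L\le\max\{0,\ \tfrac13-q,\ 0.465-2q,\ 0.475-3q\}.
\end{equation}
Initially $L=0$, so \eqref{eq:invariant} holds.

\vspace{1mm}
\noindent\emph{Step 1: the invariant bounds $\kappa_a$ from below.}
Suppose \eqref{eq:invariant} holds just before $a$ is processed. We claim that
\begin{equation}\label{eq:kappa}
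\kappa_a\ge0.32\,q_a,\qquad\text{and}\qquad\kappa_a\ge q_a/3\ \text{ if }q_a\ge1/3 .
\end{equation}
This is clear if $q_a=0$. Otherwise take $v=a$, so that $q=q_a$ and $1-m=h_a$. By \eqref{eq:balance},
\[
6(\kappa_a+q)=3h_a(2q+1)=(2q+1)(2q+1-2L).
\]
Substituting the four terms of \eqref{eq:invariant} for $L$ and using the AM--GM inequality gives, respectively,
\begin{align*}
(2q+1)^2&\ge8q,\\
(2q+1)(4q+\tfrac13)=8q^2+\tfrac13+\tfrac{14}3q&\ge\big(2\sqrt{8/3}+\tfrac{14}3\big)q\ge7.92\,q,\\
(2q+1)(6q+0.07)=12q^2+0.07+6.14\,q&\ge\big(2\sqrt{0.84}+6.14\big)q\ge7.92\,q,\\
(2q+1)(8q+0.05)&\ge8q.
\end{align*}
Hence $\kappa_a\ge0.32\,q$. If $q\ge1/3$, then the maximum in \eqref{eq:invariant} is $0$, and the first line gives $\kappa_a\ge q/3$.

\vspace{1mm}
\noindent\emph{Step 2: these bounds preserve the invariant.}
Suppose \eqref{eq:kappa} holds for all processed anchors, and let $v$ be an element with $q>0$. Let $a_1\prec\dots\prec a_r$ be the processed anchors $b$ with $\beta_b(v)>0$. We abbreviate $\beta_i:=\beta_{a_i}(v)$, $\kappa_i:=\kappa_{a_i}$, and $q_i:=q_{a_i}$, and we set
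\[
K_i:=\sum_{j=i}^r\kappa_j,\qquad g_i:=\beta_i+q .
\]
We have $c(v)\ge c_{a_i}+\beta_i\ge\beta_i$ for each $i$. Hence $L\le\sum_{i\ge2}\beta_i$, and we may assume $r\ge2$. Since $\alpha_{a_j}(v)=\kappa_j$ for each $j$, inequality \eqref{eq:dominate} gives $u(v)\ge u_{a_i}+K_i$. Therefore $q_i>0$ and
\begin{equation}\label{eq:g1}
g_i\le q_i-K_i .
\end{equation}

Every anchor $b\prec a_1$ has $\beta_b(a_1)\le\beta_b(v)=0$ by Claim~\ref{claim:ancestors}. With $d:=1-h_{a_1}$, this gives $u_{a_1}=\frac32d$ and $q_1\le1-\frac32d$. Thus,
\[
u_{a_1}+\kappa_1\ge\tfrac32d+\tfrac12(1-d)-d\big(1-\tfrac32d\big)=\tfrac12+\tfrac32d^2\ge\tfrac12 .
\]
It follows that $u(v)\ge\frac12+K_2$, and so
\begin{equation}\label{eq:g2}
g_i\le c(v)+q=1-u(v)\le\tfrac12-K_2 .
\end{equation}

If $r=2$, then $L+q\le g_2\le\min\{q_2,\frac12\}-\kappa_2\le\frac13$ by \eqref{eq:kappa}, \eqref{eq:g1}, and \eqref{eq:g2}. So \eqref{eq:invariant} holds.

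Suppose $r\ge3$, and let $\theta:=1/0.68$. By \eqref{eq:kappa} and \eqref{eq:g1}, we have $K_i-K_{i+1}\ge0.32(g_i+K_i)$, which rearranges to $K_i\ge(\theta-1)g_i+\theta K_{i+1}$. Unrolling this gives
\[
K_2\ge\sum_{i=2}^r(\theta^{i-1}-\theta^{i-2})\,g_i .
\]
These coefficients increase with $i$, so any $j$ of them sum to at least $\theta^j-1$. Let $G:=\max_{i\ge2}g_i$ and $N(s):=|\{i\ge2:g_i>s\}|$. Then $K_2\ge\int_0^G(\theta^{N(s)}-1)\,ds$, and \eqref{eq:g2} yields $\int_0^G\theta^{N(s)}\,ds\le\frac12$. Consequently,
\[
L+(r-1)q\le\sum_{i=2}^rg_i=\int_0^GN(s)\,ds\le\frac12\max_{1\le j\le r-1}j\,(0.68)^j .
\]
For $r=3$ the right side is $0.4624$, so $L\le0.465-2q$. For $r\ge4$ the maximum is attained at $j=3$ and the right side is less than $0.472$, so $L\le0.475-3q$. This completes the induction.

\vspace{1mm}
The bound $\kappa_a\ge0$ follows from \eqref{eq:kappa}. By \eqref{eq:invariant}, $q>0$ implies $L<1/2$, and then $q<\frac32(1-m)$ by \eqref{eq:balance}. Applied to $a$ just before it is processed, this gives $q_a\le\frac32h_a$. At the end of the loop every element has $m=1$, so no element has $q>0$.
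\end{proof}

\begin{lemma}\label{lem:cost}
For every $\tau$, the set $U$ and the sets $C_a$ cover $V$, and the output of Algorithm~\ref{alg:matroid} costs at most
\[
\Phi:=f(U)+\sum_{a\text{ active}}\big(f(C_a)-f(a)\big)+\sum_{a\text{ open}}f(a)+\sum_{a\text{ not open}}h_af(a).
\]
\end{lemma}
\begin{proof}
Let $v\notin U$. By Lemma~\ref{lem:loss}, the final values satisfy $\tau<1-u(v)\le c(v)$. Let $a$ be the first anchor whose iteration raises $c(v)$ above $\tau$. Then $c_a+\beta_a(v)>\tau$, while $c_a\le\tau$ by \eqref{eq:dominate}. So $\beta_a(v)>0$ and $\alpha_a(v)=\kappa_a$, which gives $u(v)\ge u_a+\kappa_a$. Thus $a$ is active and $v\in C_a$. This proves that the sets cover $V$.

An active anchor $a$ is open because $\kappa_a\ge0$. It also belongs to $C_a$, because
\begin{equation}\label{eq:anchor-in}
\beta_a(a)=\tfrac32h_a-\kappa_a\ge q_a-\kappa_a>\tau-c_a .
\end{equation}

We now construct a hosting of $y$ by distributing the weights $z_{S,t}$. Let $t$ be a root of a set $S$ with anchor $a$. By Lemma~\ref{lem:lp}(ii) we have $\lambda_t=\lambda_a$, and hence $f(t)\le f(a)$. If $a$ is not open, we leave $z_{S,t}$ unhosted. For a fixed $a$, this costs at most $h_af(a)$ in total.

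If $a$ is open, we \emph{send} $z_{S,t}$ to the last open anchor $b$ with $t\in T_b$. Then $\lambda_t\le\lambda_b\le\lambda_a=\lambda_t$, and so $f(t)\le f(b)$. Moreover $b\in S$, either because $b=a$ or by Claim~\ref{claim:ancestors}. Hence the total weight sent to $b$ is at most $\sum_{S\ni b}z_S=1$. If $b$ is not active, we leave this weight unhosted, at a cost of at most $f(b)$. If $b$ is active, we let $C_b$ host it.

It remains to check that $t\in C_b$ in the last case. Suppose not. Since $b\in C_b$, we have $x_b(t)<h_b$. By Claim~\ref{claim:ancestors} and \eqref{eq:chains}, the anchors before $b$ cover $t$ with weight exactly $1-h_b$. So some anchor $b'\succ b$ has $t\in T_{b'}$, and we take the first such $b'$. We have $\lambda_t\le\lambda_{b'}\le\lambda_b=\lambda_t$. The equality case of \eqref{eq:dominate}, applied to both $b$ and $b'$, gives
\[
c_{b'}=c_b+\beta_b(t)\le\tau\qquad\text{and}\qquad u_{b'}=u_b+\alpha_b(t)\le u_b+\kappa_b<1-\tau .
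\]
Thus $b'$ is open, contrary to the choice of $b$. The cost bound now follows from Lemma~\ref{lem:assemble}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We bound the expectation of $\Phi$ from Lemma~\ref{lem:cost}. First, $\E f(U)\le\hat f(u)\le\sum_a\hat f(\alpha_a)$. Second, an anchor $a$ is open with probability $q_a$. Third, by \eqref{eq:anchor-in} and monotonicity, the expected contribution of $a$ to the sum over active anchors is at most
\[
\int_0^{\beta_a(a)}\big(f(\{v:\beta_a(v)>s\})-f(a)\big)\,ds=\hat f(\beta_a)-\big(\tfrac32h_a-\kappa_a\big)f(a).
\]
By \eqref{eq:split}, we have $\hat f(\alpha_a)+\hat f(\beta_a)=\frac32\hat f(x_a)$. Therefore,
\[
\E\Phi\le\frac32\sum_a\hat f(x_a)+\sum_a\Big(\kappa_a-\frac32h_a+q_a+(1-q_a)h_a\Big)f(a)=\frac32\LP,
\]
since each coefficient of $f(a)$ vanishes by the definition of $\kappa_a$. As $\tau$ varies, the cover changes at polynomially many points. We try all the resulting covers and return the cheapest partition.
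\end{proof}

\section{Lower bound on the integrality gap for arbitrary matroids}\label{sec:gap}
In this section, we show that the bound of $\frac43\LP$ in Theorem~\ref{thm:terminals} is false for general matroids. We make no attempt to optimize the excess over $4/3$, which is very small.

\begin{theorem}\label{thm:gap}
There is an instance of monotone submodular matroid-constrained partition in which every feasible partition costs strictly more than $\frac43\LP$.
\end{theorem}

The instance places a gadget with gap close to $4/3$ on each edge of a complete graph, and a pair of elements on each vertex. A pair becomes cheaper in a part that pays for all the incident gadgets. A fractional solution obtains a share of this discount at every vertex, while a partition profits from it at most once.

Let $p:=144$, and let $E$ be the edge set of the complete graph on $[p]=\{1,\dots,p\}$. Let $\ell:=2|E|$ and $b:=\ell+1$. The ground set is the disjoint union of an element $v_0$, a set $N_e$ of size $2b$ for each $e\in E$, and a set $A_j$ of size $2$ for each $j\in[p]$. Let $A:=\bigcup_jA_j$.

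A basis consists of $v_0$, exactly $b$ elements of each $N_e$, and a subset of $A$ of size $9p/8$ that meets every $A_j$. The complements in $A$ of these subsets are the bases of a truncated partition matroid. So we have described a direct sum of matroids.

Call a pair $(J,D)$ with $J\subseteq[p]$ and $D\subseteq E$ \emph{admissible} if $D$ contains every edge incident to $J$. We define
\begin{align*}
G(X,J,D)&:=b|D|+\sum_{e\notin D}|X\cap N_e|+\ell\,|X\cap A|-\ell\,|\{j\in J:A_j\subseteq X\}|,\\
f(X)&:=\min\Big\{\Gamma,\ \min_{(J,D)\text{ admissible}}G(X,J,D)\Big\},\qquad\text{where }\Gamma:=b|E|+\tfrac78\ell p .
\end{align*}
As a multilinear polynomial in the indicator variables of $X$, $J$, and $D$, the function $G$ has negative coefficients on all its non-linear terms. Hence it is submodular. Admissible pairs are closed under union and intersection, so the inner minimum is submodular in $X$. It is also monotone in $X$ and vanishes at $\emptyset$. Truncating at $\Gamma$ preserves these properties.

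We have $f(v_0)=0$, $f(v)=1$ for $v\in N_e$, and $f(v)=\ell$ for $v\in A$. Let $Z:=\sum_vf(v)=2b|E|+2\ell p$. Every basis $B$ satisfies $\sum_{t\in B}f(t)=Z-\Gamma$. Theorem~\ref{thm:gap} follows from the next two claims.

\begin{claim}
$\LP\le\frac34(Z-2\ell)$.
\end{claim}
\begin{proof}
Let $S_j:=A_j\cup\bigcup_{e\ni j}N_e$. Taking $J=\{j\}$ shows that $f(S_j)\le b(p-1)+\ell$. Consider the solution
\[
z_{V,v_0}=\tfrac5{12},\qquad z_{\{v_0\},v_0}=\tfrac7{12},\qquad z_{\{v\},v}=\tfrac12\ \ (v\in N_e),\qquad z_{\{a\},a}=\tfrac{13}{24},\ \ z_{S_j,a}=\tfrac1{48}\ \ (a\in A_j).
\]
It covers every element exactly once. The vector $y$ equals $1$ at $v_0$, $1/2$ on each $N_e$, and $9/16$ on $A$. By symmetry, this is the average of all bases. The objective value is at most
\[
\tfrac5{12}\Gamma+b|E|+\tfrac{13}{12}\ell p+\tfrac1{24}\big(2b|E|+\ell p\big)=\tfrac32b|E|+\tfrac{143}{96}\ell p=\tfrac34(Z-2\ell).\qedhere
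\]
\end{proof}

\begin{claim}
Every feasible partition costs at least $Z-\frac32\ell$.
\end{claim}
\begin{proof}
Let $B$ be a basis with one element in each part. Suppose some part has value $\Gamma$. By monotonicity, the other parts cost at least $\sum_{t\in B}f(t)-\ell$ in total, so the partition costs at least $Z-\ell$.

Otherwise, each part $P$ has $f(P)=G(P,J_P,D_P)$ for an admissible pair $(J_P,D_P)$. For an edge $e$, let $n_e$ be the number of parts $P$ with $e\in D_P$, and consider the contribution of $e$ to the first two terms of $G$, summed over all parts. If $n_e=0$, this contribution is $2b$. If $n_e\ge1$, then at least $b-n_e$ elements of $B\cap N_e$ lie in parts $P$ with $e\notin D_P$. So the contribution is at least
\[
bn_e+b-n_e=2b-1+(n_e-1)\ell .
\]

Let $J^*$ be the set of vertices $j$ for which some part $P$ satisfies $A_j\subseteq P$ and $j\in J_P$. The last two terms of $G$ sum to $2\ell p-\ell|J^*|$. Every $A_j$ meets $B$, so distinct vertices of $J^*$ correspond to distinct parts. Hence $n_e\ge2$ for every edge $e$ with both ends in $J^*$. The cost of the partition is therefore at least
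\[
Z-|E|+\ell\left(\binom{|J^*|}{2}-|J^*|\right)\ge Z-|E|-\ell=Z-\tfrac32\ell .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The optimal constant $4/3$ for monotone submodular $k$-partition remains achievable when any set of terminals has to be separated. Under an arbitrary matroid constraint, the best factor achievable in polynomial time in the oracle model now lies in $[4/3,3/2]$, and the integrality gap of the configuration LP lies in $(4/3,3/2]$. Both values remain open. By Theorem~\ref{thm:gap}, a $4/3$-approximation for all matroids would need a stronger lower bound on the optimum than this relaxation provides. Our example does not rule out an integrality gap of $4/3$ for partition matroids, and the Steiner problem is a natural case to settle next.

\end{document}
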